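\documentclass[12pt,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Polar Coding for Fading Channels:\\ Exact Capacity under Exponential Noise\\ and Optimal Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper strengthens the two coding theorems of Si, Koyluoglu and Vishwanath for block fading channels whose state is known only to the receiver. For fading binary symmetric channels, short polar codes are joined by an outer code that runs across the fading blocks. When the block length $N$ and the number of blocks $B$ grow, at arbitrary relative speeds, the error probability decays exponentially in $B$ with the best exponent that any code can have. The complexity is $O(NB\log N)$.

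For fading additive exponential noise channels, the earlier theorem approaches an upper bound at high SNR and leaves the capacity and the optimal input open. We determine both at every SNR. The optimal input is an atom at zero together with a positive analytic density, obtained from an explicit system of differential equations. No input with independent binary digits is optimal, so expansion coding loses rate at every SNR. The best $M$-point input loses $(\Gamma+o(1))/M^2$, and we identify $\Gamma$. A multilevel version of the binary scheme then achieves the capacity at every SNR and every block length. For long blocks it also attains the optimal error exponent.
\end{abstract}

\section{Introduction}

Polar codes achieve the capacity of symmetric binary-input memoryless channels with quasi-linear encoding and decoding \cite{Arikan,AT}. They have since been extended to non-uniform inputs \cite{HY} and to multilevel modulation \cite{Seidl}. With large kernels, their error probability at length $n$ can be made $\exp(-n^{\beta})$ for any $\beta<1$ \cite{WD}. The reliable indices of a polar code depend on the channel, which is an obstacle when the transmitter has no channel state information (CSI).

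Si, Koyluoglu and Vishwanath \cite{SKV} addressed this obstacle for $B$ fading blocks of length $N$ by coding both within and across blocks. On the fading binary symmetric channel (BSC), their scheme achieves the ergodic capacity with complexity $O(NB\log(NB))$ and error probability $O(B2^{-N^\beta})+O(N2^{-B^\beta})$, where $\beta<1/2$. Liu and Ling \cite{LL} and Zheng et al.\ \cite{Zheng} later achieved ergodic capacity by treating the state as a channel output, which does not need long blocks. Polar codes for a fixed number of parallel channels appear in \cite{Hof,TLC}, and the decay of the outage probability itself is studied in \cite{Bai}. None of these works gives efficient codes with the optimal error exponent in $B$.

The second result of \cite{SKV} concerns the fading additive exponential noise (AEN) channel. Without fading, the capacity and optimal input are due to Verd\'u \cite{Verdu}. Constellations for that case were designed in \cite{Martinez,LeGoff}, and expansion coding was developed in \cite{KASV,SKAV}. With fading, the difficulty is that each state calls for a different input distribution. The main theorem of \cite{SKV} for this channel compares expansion coding with the average of the single-state capacities. It comes within $5\epsilon$ nats of that upper bound if every state has SNR at least $1/\epsilon$, using about $\log\mathrm{SNR}_{\max}+2\log(1/\epsilon)$ binary levels. The optimal input is left open there and, to our knowledge, has not been found since.

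In this work we first treat the fading BSC. Theorem~\ref{thm:exponent} replaces the error bound of \cite{SKV} by the optimal exponential one and removes the conditions linking $N$ and $B$. The scheme is assembled from known parts: the two-layer design of \cite{SKV}, the staircase of Hassani and Urbanke \cite{HU}, and the linear-time codes of Guruswami and Indyk \cite{GI}.

Our main contribution is the solution of the fading AEN channel. Theorem~\ref{thm:capacity} gives its capacity and its unique optimal input at every SNR. (A result of this type for uniform noise without fading was recently obtained in \cite{Zhang}.) Theorem~\ref{thm:main} shows that polar coding comes within any $\epsilon>0$ of this capacity, with no assumption on the SNR. It uses $\frac12\log(\Gamma/\epsilon)+O(1)$ levels, for an explicit constant $\Gamma$, and this many are necessary. Theorem~\ref{thm:gap} shows that the upper bound used in \cite{SKV} exceeds the capacity by a term of exact order $1/\mathrm{SNR}$, and identifies its coefficient.

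Section~II collects the results that we use. Sections~III and~IV treat the binary and exponential channels, and Section~V concludes. Rates are in bits in Sections~II--III and in nats in Section~IV. Divergences are in nats, and $\log$ has base~$2$.

\section{Background on Polar Codes}

For $n$ a power of two, let $G_n$ be the polar transform of \cite{Arikan}, which is its own inverse over $\mathbb F_2$. We use polarization in the following form.

\begin{lemma}[\cite{AT,ArikanSource,HY}]\label{lem:polar}
Let $(X_j,Y_j)$ be i.i.d.\ copies of $(X,Y)$, with $X$ binary and $Y$ finite-valued, and let $U_{1:n}=X_{1:n}G_n$. As $n\to\infty$, the fraction of indices $i$ with $H(U_i|U_{1:i-1},Y_{1:n})\ge1-n^{-3}$ tends to $H(X|Y)$. The fraction with $H(U_i|U_{1:i-1},Y_{1:n})\le n^{-3}$ tends to $1-H(X|Y)$.
\end{lemma}

Let $W_1,\dots,W_S$ be memoryless channels with a common input alphabet $\mathcal X$, and let $I_s$ be their mutual informations under a common input law. An \emph{inner code with parameters $(L,\epsilon,\eta)$} consists of a length $n$, a map $\varphi:\{0,1\}^m\to\mathcal X^n$ with $m=Ln$, sets $\mathcal A_s\subseteq\{1,\dots,m\}$, and successive cancellation (SC) rules $d_{s,i}$. For every $s$ we require
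\begin{equation}\label{eq:inner}
|\mathcal A_s|\ge n(I_s-\epsilon),\qquad
\Pr\{d_{s,i}(Y_{1:n},u_{1:i-1})\ne u_i\text{ for some }i\in\mathcal A_s\}\le\eta,
\end{equation}
where $u$ is uniform and $Y_{1:n}$ is the output of $W_s$ on input $\varphi(u)$.

The maximum a posteriori (MAP) estimate of a bit errs with probability at most its conditional entropy. For BSCs with uniform input, Lemma~\ref{lem:polar} therefore shows that $\varphi(u)=uG_n$ gives an inner code with parameters $(1,\epsilon,\eta)$ once $n$ is large.

Across fading blocks we use the following \emph{outer codes}.

\begin{lemma}[\cite{GI}; see also \cite{RS}]\label{lem:outer}
For every $\rho\in(0,1)$ and every sufficiently small $\epsilon>0$, there are constants $\sigma,a$ and an infinite family of codes over $\mathbb F_2^\sigma$, of rate at least $\rho$, whose consecutive lengths have ratio at most $a$. The code of length $\Lambda$ is encodable in time $O(\Lambda)$. It is decodable in time $O(\Lambda)$ from any $e_1$ errors and $e_2$ erasures with $2e_1+e_2\le(1-\rho-\epsilon)\Lambda$.
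\end{lemma}

The bound on the ratio of lengths comes from the sizes of the Ramanujan graphs in these constructions. As in \cite{GI,RS}, complexity is measured with the code description stored in advance and with unit-cost memory access.

\section{Polar Coding for the Fading Binary Symmetric Channel}\label{sec:bsc}

\subsection{System Model}

A codeword occupies $B$ blocks of $N$ channel uses. Block $b$ has state $s_b\in\{1,\dots,S\}$, and the states are i.i.d.\ with law $q$, where every $q_s>0$. In state $s$ the channel is $W_s=\mathrm{BSC}(p_s)$, so $I_s=1-H(p_s)$. Only the decoder observes the states. The error probability $P_e$ is averaged over the states and a uniform message.

For a state law $q'$, let $C(q')=\sum_sq'_sI_s$ be the ergodic capacity. Write $C=C(q)$, and let $C_{\min}$ be the capacity of the worst state. For $C_{\min}<R<C$, define
\begin{equation}\label{eq:exponent}
\mathcal E(R)\triangleq\min\{D(q'\|q):C(q')\le R\},
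\end{equation}
which is positive and finite.

\subsection{Intuition}

The scheme of \cite{SKV} uses a separate erasure code for each polar index. With three or more states, it can fail because one state occurs too often, even if the other blocks make up the lost capacity. To reach \eqref{eq:exponent}, we want success to depend only on the total $\sum_bI_{s_b}$.

We arrange this by placing many short polar codewords in each block and staggering their decoders as in \cite{HU}. At each step, every polar index is being decoded equally often in every block. The number of reliable estimates is then proportional to $\sum_b|\mathcal A_{s_b}|$, and one outer codeword can supply the rest.

\subsection{Encoder}

We describe the scheme for general $L$, although $L=1$ for the BSC. Fix $R,\delta>0$ with $R+\delta\le\max_sI_s$. Take the outer codes with $\rho=(R+\delta/2)/L$ and some $\epsilon\le\delta/(10L)$. Then take an inner code with parameters $(L,\epsilon,\epsilon/(2\sigma))$. These choices do not depend on $N$ or $B$.

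Let $\Lambda$ be the largest outer length not exceeding $\epsilon NB/(2n\sigma)$, and put
\[
K=\lceil\Lambda/(Bm)\rceil,\qquad T=\lfloor N/(n\sigma K)\rfloor .
\]
When $N$ exceeds a constant independent of $B$, we have $\Lambda\ge\epsilon NB/(2an\sigma)\ge Bm/\epsilon$. It follows that
\begin{equation}\label{eq:sizes}
(1-\epsilon)KBm\le\Lambda\le KBm,\qquad
\frac m\epsilon\le\frac N{n\sigma K}\le\frac{2am}\epsilon .
\end{equation}

A \emph{group} consists of $\sigma$ inner codewords. Its input is a list of $m$ symbols of $\mathbb F_2^\sigma$, where symbol $i$ holds bit $i$ of each codeword's input. Block $b$ carries the groups $(b,t,k)$ with $1\le t\le T$ and $1\le k\le K$.

Symbol $i$ of group $(b,t,k)$ is said to lie on \emph{diagonal} $t+i$. The diagonals $m+1,\dots,T+1$ are \emph{full}: each contains exactly one symbol for every triple $(b,k,i)$. The symbols on any one diagonal belong to different groups.

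\subsubsection{Phase 1 (Outer Encoding)}
Encode the message into $T-m+1$ outer codewords. Write one into $\Lambda$ fixed positions of each full diagonal, and set all other symbols to zero. Add to the whole array a dither known to both ends.

\subsubsection{Phase 2 (Polar Encoding)}
Apply $\varphi$ to each of the $\sigma$ inputs of each group, and send the results in that group's block. Any remaining channel uses carry a fixed symbol.

\subsection{Decoder}

The decoder visits the diagonals in increasing order. Symbols outside the outer codewords are known from the dither. On each full diagonal it runs two phases.

\subsubsection{Phase 1 (SC Decoding)}
Consider symbol $i$ of a group in block $b$. The preceding symbols of the group lie on earlier diagonals and have been decided. If $i\in\mathcal A_{s_b}$, estimate the $\sigma$ bits with $d_{s_b,i}$. Otherwise declare an erasure.

\subsubsection{Phase 2 (Outer Decoding)}
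Remove the dither and run the outer decoder. The resulting codeword, with the dither restored, is the final decision for this diagonal.

\subsection{Performance}

\begin{theorem}\label{thm:outage}
There are $\gamma>0$ and $N_0$, depending only on the channels, $R$ and $\delta$, with the following property. For all $N\ge N_0$ and $B\ge1$, the scheme has rate at least $R$ and complexity $O(NB)$, and for some dither
\[
P_e\le\Pr\Big\{\frac1B\sum_{b=1}^BI_{s_b}<R+\delta\Big\}+e^{-\gamma NB}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:sizes}, $T-m+1\ge(1-\epsilon)N/(n\sigma K)$. The rate is therefore at least
\[
\frac{(T-m+1)\rho\Lambda\sigma}{NB}\ge(1-\epsilon)^2\rho L\ge R+\frac\delta2-2\epsilon L\ge R .
\]
There are $O(NB)$ inner codewords of constant length, and boundedly many outer codewords of length $O(NB)$. This gives the complexity.

Fix a message and a state sequence with $\sum_bI_{s_b}\ge B(R+\delta)$. In each outer codeword, the number of unerased symbols is at least
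\[
K\sum_b|\mathcal A_{s_b}|-\epsilon KBm
\ge KBm\Big(\frac{R+\delta-\epsilon}L-\epsilon\Big)\ge(\rho+3\epsilon)\Lambda .
\]
By Lemma~\ref{lem:outer}, the outer decoder can also correct $\epsilon\Lambda$ errors.

Call a group \emph{faulty} if the error event in \eqref{eq:inner}, which is defined with the true preceding bits, occurs for one of its codewords. By induction on the diagonals, decoding succeeds if no outer codeword meets more than $\epsilon\Lambda$ faulty groups.

Under a uniform dither, the groups are faulty independently, each with probability at most $\epsilon/2$. Hoeffding's inequality and a union bound give a failure probability of at most $Te^{-\epsilon^2\Lambda/2}$. Since $T$ is bounded and $\Lambda=\Omega(NB)$, this is at most $e^{-\gamma NB}$ for large $N$. Now average over messages and states, and fix a dither that is no worse than the average.
\end{proof}

\begin{theorem}\label{thm:exponent}
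Let $C_{\min}<R<C$. If $N,B\to\infty$ in any manner, the scheme achieves rate $R$ with complexity $O(NB\log N)$ and
\[
P_e\le e^{-B(\mathcal E(R)-o(1))}.
\]
Conversely, every code of rate at least $R$ has $P_e\ge e^{-B(\mathcal E(R)+o(1))}$ as $B\to\infty$, uniformly in $N$.
\end{theorem}

\begin{proof}
Fix $0<d<\mathcal E(R)$ and let $\mathcal K=\{q':D(q'\|q)\le d\}$. On this compact convex set we have $C(q')>R$. Hence, for some $\delta>0$,
\begin{equation}\label{eq:ball}
\sum_sq'_sI_s\ge R+\delta\qquad\text{for all }q'\in\mathcal K .
\end{equation}
The event in Theorem~\ref{thm:outage} forces the empirical law of the states to lie outside $\mathcal K$. By the method of types, it has probability at most $(B+1)^Se^{-Bd}$. Thus $P_e\le2(B+1)^Se^{-Bd}$ whenever $N\ge\max\{N_0,d/\gamma\}$. Let $d$ increase to $\mathcal E(R)$ so slowly with $N$ that this condition holds and the constant in the complexity stays below $\log N$. This proves the first claim.

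For the converse, take $q'$ with $C(q')<R$, and take $\epsilon>0$. If the states had law $q'$, the information between the message and the output, given the states, would be at most $NB\,C(q')$. By Fano's inequality, the error probability would be at least $1-C(q')/R-o(1)$. Also, with probability $1-o(1)$ under $q'$,
\[
\sum_b\ln(q'_{s_b}/q_{s_b})\le B\big(D(q'\|q)+\epsilon\big).
\]
Changing the law back to $q$ on these state sequences gives
\[
P_e\ge\big(1-C(q')/R-o(1)\big)\,e^{-B(D(q'\|q)+\epsilon)}.
\]
Finally, $C(\cdot)$ is convex. Mixing the minimizer in \eqref{eq:exponent} with a small weight on the worst state therefore gives laws $q'$ with $C(q')<R$ and divergence arbitrarily close to $\mathcal E(R)$.
\end{proof}

\subsection{Generalization}

The proof of Theorem~\ref{thm:outage} used the channels only through \eqref{eq:inner}. Multilevel polar coding \cite{Seidl}, with the shaping method of \cite{HY}, provides this property for other inputs.

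\begin{lemma}\label{lem:inner}
Let $P$ be a law on at most $2^L$ non-negative input values, with mean less than $E_X$. Let $I_s$ be the mutual information of a memoryless channel $W_s$ under $P$, for $1\le s\le S$. For all $\epsilon,\eta>0$, there is an inner code with parameters $(L,\epsilon,\eta)$ in which every word has average value at most $E_X$. Consequently Theorem~\ref{thm:outage} holds for these channels, with this constraint met in every block of every codeword.
\end{lemma}

\begin{proof}
Quantize the outputs to finite alphabets, reducing each $I_s$ by at most $\epsilon/2$. Label the inputs by $\{0,1\}^L$, giving unused labels probability zero and mapping them to the smallest input. Draw $X_{1:n}$ i.i.d.\ from $P$, apply $G_n$ to each level of the labels, and list the results level by level as $U_{1:m}$. Let
\[
\mathcal H=\{i:H(U_i|U_{1:i-1})\ge1-n^{-3}\},\qquad
\mathcal L_s=\{i:H(U_i|U_{1:i-1},Y^{(s)}_{1:n})\le n^{-3}\},
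\]
where $Y^{(s)}$ is the quantized output of $W_s$.

Apply Lemma~\ref{lem:polar} to each level, with the earlier levels included in the side information. The chain rule gives $|\mathcal H|=nH(X)+o(n)$ and $|\mathcal L_s^c|=nH(X|Y^{(s)})+o(n)$. Hence $\mathcal A_s=\mathcal H\cap\mathcal L_s$ has the size required in \eqref{eq:inner} for large $n$.

To encode $u\in\{0,1\}^m$, set $U'_i=u_i$ for $i\in\mathcal H$. For the other indices, sample $U'_i$ from the conditional law of $U_i$ given the past $U'_{1:i-1}$, using shared randomness. Then invert the transforms. For uniform $u$,
\[
D(U_{1:m}\|U'_{1:m})=\ln2\sum_{i\in\mathcal H}\big(1-H(U_i|U_{1:i-1})\big)\to0,
\]
so the total variation distance between the two laws tends to zero. The decoder can compute $U'_{1:i-1}$ from $u_{1:i-1}$ and the shared randomness. Let $d_{s,i}$ be the MAP rule for $U_i$, evaluated at this past.

Under the i.i.d.\ law, the probability of a wrong estimate in $\mathcal A_s$ is at most $m/n^3$. The probability that the word has average above $E_X$ also tends to zero. Both events therefore have vanishing probability under the law of $U'$. Replace each word that violates the constraint by repetitions of the smallest input, and use that input for idle channel uses as well. For large $n$, we can fix the shared randomness so that the $S$ failure probabilities sum to at most $\eta$.
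\end{proof}

\section{Polar Coding for the Fading Additive Exponential Noise Channel}

\subsection{System Model}

The fading process is as before, but now $Y=X+Z_s$ in state $s$. The noise $Z_s$ is exponential with mean $E_{Z_s}$. The input is non-negative with mean at most $E_X>0$. Our converses need this constraint only on average over messages and channel uses, while our codes satisfy it in every block. Put
\[
\lambda_s=1/E_{Z_s},\qquad\bar\lambda=\sum_sq_s\lambda_s,\qquad\bar E_Z=\sum_sq_sE_{Z_s}.
\]
For a measure $P$ on $[0,\infty)$, define
\begin{equation}\label{eq:output}
\Phi_s^P(y)=\int_{[0,y]}e^{\lambda_sx}P(dx),\qquad f_s^P(y)=\lambda_se^{-\lambda_sy}\Phi_s^P(y).
\end{equation}
If $P$ is the input law, then $f_s^P$ is the output density in state $s$. Any one of these densities determines $P$.

Let $I_s(P)$ be the mutual information in state $s$, and let $I(P)=\sum_sq_sI_s(P)$. By Fano's inequality and the concavity of $I$, no rate above
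\[
C=C(q)\triangleq\sup\{I(P):\E_PX\le E_X\}
\]
is achievable. We first solve this maximization and then construct codes that reach its value.

\subsection{Optimal Input Distribution}

Let $\Delta$ be the simplex of probability vectors in $\mathbb R^S$. Fix $\alpha\in(0,1)$, which will be the probability of the input $0$, and put
\[
\theta=\alpha\bar\lambda,\qquad c=(1-\alpha)\bar\lambda .
\]
Consider the following system for vectors $v(x)$ and $w(x)$, $x\ge0$:
\begin{equation}\label{eq:ode}
\begin{aligned}
v_s'&=\lambda_sv_s-\ip\lambda v\,w_s, &\qquad r_s&\triangleq\frac{c\,\ip\lambda v\,w_s}{q_s\lambda_s},\\
w_s'&=w_s\big(\lambda_s-r_s-\ip w{\lambda-r}\big), &\qquad w_s(0)&=\frac{q_s\lambda_s}{\bar\lambda}.
\end{aligned}
\end{equation}
The initial value $v(0)$ is free. Call a solution \emph{admissible} if $v(x)\in\Delta$ for all $x\ge0$.

\begin{lemma}\label{lem:exists}
For every $\alpha\in(0,1)$, an admissible solution exists.
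\end{lemma}

\begin{proof}
We use Wa\.zewski's retraction argument \cite{Waz}. The equations preserve $w_s>0$ and $\sum_sw_s=1$, and hence also $\sum_sv_s=1$. As long as $v\in\Delta$, the solution stays in a compact set and can be continued. If $S=1$, take $v=w=1$.

Let $S\ge2$. If $v\in\Delta$ and $v_s=0$, then $v_s'=-\ip\lambda vw_s<0$. A trajectory therefore leaves $\Delta$ as soon as it touches the boundary.

Suppose that every $v(0)\in\Delta$ has a finite exit time $\tau$. The trajectory is interior before $\tau$ and outside $\Delta$ just after $\tau$. By continuous dependence on initial values, $\tau$ is continuous in $v(0)$. It is zero on the boundary. Thus $v(0)\mapsto v(\tau)$ is a continuous retraction of $\Delta$ onto its boundary, contradicting Brouwer's theorem.
\end{proof}

Given an admissible solution, define
\begin{equation}\label{eq:input}
\Phi_s(x)=\alpha\exp\int_0^xr_s,\qquad f_s(x)=\lambda_se^{-\lambda_sx}\Phi_s(x),\qquad g(x)=\frac{r_s(x)f_s(x)}{\lambda_s},
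\end{equation}
and
\begin{equation}\label{eq:J}
J(\alpha)=-\ln\alpha-(1-\alpha)\bar\lambda\sum_sv_s(0)E_{Z_s}.
\end{equation}

\begin{lemma}\label{lem:input}
The function $g$ does not depend on $s$, and the following hold.
\begin{enumerate}
\item The measure $P_\alpha=\alpha\delta_0+g(x)\,dx$ is a probability law with output densities $f_s$, and
\begin{equation}\label{eq:mean}
\frac{1-\alpha}\alpha\min_sE_{Z_s}\le\E_{P_\alpha}X\le\frac{1-\alpha}\alpha\max_sE_{Z_s}.
\end{equation}
\item Every input law $P$ with finite mean satisfies
\begin{equation}\label{eq:identity}
I(P)=\theta\,\E_PX+J(\alpha)-\sum_sq_sD(f_s^P\|f_s).
\end{equation}
\item The functions $g,r_s,\Phi_s,f_s$ are positive and analytic, with bounded logarithmic derivatives on $[0,\infty)$. Moreover $g(x)=O(e^{-\theta x})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each choice of $s$, \eqref{eq:ode} gives
\begin{equation}\label{eq:logg}
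g(0)=\alpha(1-\alpha)\ip\lambda{v(0)},\qquad(\ln g)'=(\ln\ip\lambda v)'-\ip w{\lambda-r}.
\end{equation}
Neither expression involves $s$, so neither does $g$.

1) Since $\Phi_s(0)=\alpha$ and $\Phi_s'=e^{\lambda_sx}g$, we have $\Phi_s=\Phi_s^{P_\alpha}$ and $f_s=f_s^{P_\alpha}$. Define
\begin{equation}\label{eq:tail}
\bar F(x)=\frac{1-\alpha}\alpha\sum_s\frac{v_s(x)f_s(x)}{\lambda_s}.
\end{equation}
Using $f_s'=(r_s-\lambda_s)f_s$ and \eqref{eq:ode},
\[
\frac{(v_sf_s)'}{\lambda_s}=\big(v_sr_s-\ip\lambda vw_s\big)\frac{f_s}{\lambda_s}=\Big(v_s-\frac{q_s\lambda_s}c\Big)g .
\]
Summing over $s$ gives $\bar F'=-g$. Also $\bar F(0)=1-\alpha$ and $\bar F\ge0$, so $P_\alpha$ is a finite measure. By dominated convergence,
\begin{equation}\label{eq:conv}
\frac{f_s(x)}{\lambda_s}=\int_{[0,x]}e^{-\lambda_s(x-t)}P_\alpha(dt)\to0\qquad(x\to\infty).
\end{equation}
Hence $\bar F(\infty)=0$, so $P_\alpha$ has mass one and tail function $\bar F$. Its mean is $\int\bar F$. The integral in \eqref{eq:conv} decreases with $\lambda_s$, and its integral over $x$ is $E_{Z_s}$. Bounding the convex combination in \eqref{eq:tail} by its extreme terms proves \eqref{eq:mean}.

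2) Put $\chi_s=\ln\Phi_s+cv_s/(q_s\lambda_s)$. By \eqref{eq:ode},
\[
\chi_s'=cv_s/q_s,\qquad\text{and so}\qquad\ln\Phi_s=\chi_s-\chi_s'/\lambda_s .
\]
Since $\chi_s$ grows at most linearly, integration by parts gives
\begin{equation}\label{eq:chi}
\E\ln\Phi_s(x+Z_s)=\chi_s(x).
\end{equation}
For $y\ge x$ we have $W_s(y|x)/f_s(y)=e^{\lambda_sx}/\Phi_s(y)$. Thus $D(W_s(\cdot|x)\|f_s)=\lambda_sx-\chi_s(x)$. As $\sum_sq_s\chi_s'=c$ and $\sum_sq_s\chi_s(0)=-J(\alpha)$, we obtain
\[
\sum_sq_sD(W_s(\cdot|x)\|f_s)=\theta x+J(\alpha)\qquad\text{for every }x\ge0 .
\]
Integrate against $P$, and use $\int D(W_s(\cdot|x)\|f_s)P(dx)=I_s(P)+D(f_s^P\|f_s)$. This is \eqref{eq:identity}.

3) The system \eqref{eq:ode} is polynomial, so its solutions are analytic. The vectors $v,w,r$ are bounded, $w_s>0$, and $\ip\lambda v\ge\min_s\lambda_s$. Together with \eqref{eq:input} and \eqref{eq:logg}, this gives positivity and the bounds on the logarithmic derivatives. Finally, $\sum_sq_s\ln\Phi_s=cx+O(1)$, so $\sum_sq_s\ln f_s=-\theta x+O(1)$. Hence $g=O(\min_sf_s)=O(e^{-\theta x})$.
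\end{proof}

\begin{theorem}\label{thm:capacity}
For every $\alpha\in(0,1)$, the admissible solution is unique. For every $E_X>0$,
\begin{equation}\label{eq:capacity}
C=\min_{0<\alpha<1}\big\{\alpha\bar\lambda E_X+J(\alpha)\big\}.
\end{equation}
Exactly one $\alpha$ satisfies $\E_{P_\alpha}X=E_X$. It attains the minimum, and $P_\alpha$ is the only optimal input law.
\end{theorem}

\begin{proof}
By \eqref{eq:identity}, the law $P_\alpha$ built from any admissible solution is the unique maximizer of $I(P)-\theta\E_PX$. Two admissible solutions therefore give the same $P_\alpha$ and the same $\Phi_s$. By \eqref{eq:chi} they give the same $\chi_s$, and hence the same $v_s=q_s\chi_s'/c$. So they coincide.

Next let $\alpha_k\to\alpha\in(0,1)$. The admissible solutions are uniformly bounded and uniformly Lipschitz, and every locally uniform limit of them is admissible for $\alpha$. By the Arzel\`a--Ascoli theorem and uniqueness, they converge. The densities $f_s$ then converge pointwise, and so in $L^1$ by Scheff\'e's lemma. By \eqref{eq:tail}, the mean of $P_\alpha$ is continuous in $\alpha$. By \eqref{eq:mean}, it takes every positive value.

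For every $\alpha$ and every $P$ with mean at most $E_X$, \eqref{eq:identity} gives $I(P)\le\theta E_X+J(\alpha)$. Equality holds exactly when $P=P_\alpha$ and this law has mean $E_X$. This proves \eqref{eq:capacity} and the uniqueness of the optimal law. That law determines $\alpha$ as its mass at zero.
\end{proof}

\begin{remark}
For $S=1$ we have $v=1$ and $g(x)=(1-\alpha)\theta e^{-\theta x}$, and \eqref{eq:capacity} becomes Verd\'u's formula $\ln(1+E_X/E_{Z_1})$. For $S=2$ the system is planar, and $v_1(0)$ can be found by bisection. Indeed, the initial values that exit through $0$ and through $1$ form disjoint relatively open subsets of $[0,1]$ that omit exactly one point.
\end{remark}

\subsection{Multilevel Coding}

In this subsection, $\alpha$ is the optimal value in Theorem~\ref{thm:capacity}. Expansion coding uses inputs $\sum_l2^lX_l$ with independent Bernoulli digits. We first show that neither adding levels nor optimizing their biases makes such inputs optimal.

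\begin{lemma}\label{lem:digits}
The supremum of $I(P)$ over laws with independent binary digits and mean at most $E_X$ is strictly less than $C$.
\end{lemma}

\begin{proof}
Suppose that such laws satisfy $I(P_k)\to C$. By \eqref{eq:identity}, $f_1^{P_k}\to f_1$ in total variation. Taking Laplace transforms shows that $P_k\to P_\alpha$ weakly.

Pass to a subsequence on which the bias of each digit $l$ converges, say to $b_l$. The digits above level $j$ vanish except with probability at most $2^{-j}E_X$, and those below level $-j$ contribute at most $2^{-j}$. Hence $P_\alpha$ is the law with independent digits of biases $b_l$.

Its mass at zero is $\prod_l(1-b_l)=\alpha>0$, so $\sum_lb_l<\infty$. Almost surely only finitely many digits are non-zero. This makes $P_\alpha$ discrete, a contradiction.
\end{proof}

We therefore use levels that label a general constellation. Let $C_M$ be the supremum of $I(P)$ over laws with at most $M$ points and mean at most $E_X$. Define
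\begin{equation}\label{eq:Gamma}
\omega=\sum_sq_sf_sr_s^2=c\,\ip\lambda v\,g,\qquad
\Gamma=\frac1{24}\Big(\int_0^\infty\omega(x)^{1/3}dx\Big)^3 .
\end{equation}
By Lemma~\ref{lem:input}, $0<\Gamma<\infty$. For $S=1$, direct integration gives $\Gamma=\frac98(E_X/E_{Z_1})^2$.

\begin{theorem}\label{thm:points}
As $M\to\infty$, we have $C-C_M=(\Gamma+o(1))/M^2$. The same asymptotic loss is attained by laws with mean strictly below $E_X$.
\end{theorem}

\begin{proof}
The argument follows the cube-root rule of high-resolution quantization \cite{GN}. Let $\psi(t)=t\ln t-t+1$. This function is convex, with minimum $\psi(1)=0$. It satisfies $\psi(1+t)\le t^2$ for $t\ge-1$, and $\psi(1+t)=t^2/2+O(|t|^3)$ near zero. By \eqref{eq:identity},
\begin{equation}\label{eq:loss}
C-I(P)=\theta(E_X-\E_PX)+\sum_sq_s\int_0^\infty f_s\,\psi(\Phi_s^P/\Phi_s)\,dy .
\end{equation}
Put $\ell=M^{-3/4}$ and $x_M=(3/\theta)\ln M$. By Lemma~\ref{lem:input}, each of $g,r_s,\Phi_s,f_s,\omega$ varies by a factor $1+O(\ell)$ on any interval of length at most $\ell$, uniformly in its position.

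\emph{Lower bound on the loss.} Let $P$ have at most $M$ points and mean at most $E_X$. Cut $[0,x_M)$ at these points and at the multiples of $\ell$. This gives at most $M+o(M)$ cells, and $\Phi_s^P$ is constant inside each cell $Q$.

Moving this constant to the nearest point of the range of $\Phi_s$ on $\bar Q$ can only decrease the integral over $Q$. We may therefore take it to be $\Phi_s(y_0)$ for some $y_0\in\bar Q$. Then
\[
\frac{\Phi_s(y_0)}{\Phi_s(y)}-1=(1+O(\ell))\,r_s(y)(y_0-y),\qquad\int_Q(y-y_0)^2dy\ge\frac{|Q|^3}{12}.
\]
After summing over $s$, the cell contributes at least $\frac{1-O(\ell)}{24}(\int_Q\omega^{1/3})^3$ to \eqref{eq:loss}. By convexity of the cube, the cells together contribute at least $(\Gamma-o(1))/M^2$.

\emph{Upper bound on the loss.} Let $M'=M-\lceil x_M/\ell\rceil-1$. Cut $[0,x_M)$ into $M'$ intervals with equal integrals of $\omega^{1/3}$, and cut again at the multiples of $\ell$. There are at most $M-1$ cells.

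Form $P$ from $P_\alpha$ by moving the $g$-mass of each cell $Q$ to its centroid $x_Q$, and moving the tail mass $\bar F(x_M)=O(M^{-3})$ to zero. Then $P$ has at most $M$ points, and
\[
0<E_X-\E_PX=O(M^{-3}\ln M).
\]

Taylor expansion about $x_Q$ shows that the move changes $\int_Qe^{\lambda_sx}g\,dx$ by a factor $1+O(\ell^2)$. So, for $y$ in a cell $Q$ with left endpoint $y_Q$,
\[
\frac{\Phi_s^P(y)}{\Phi_s(y)}-1=r_s(y)\big(|Q|\,\mathbf 1\{y\ge x_Q\}-(y-y_Q)\big)+O(\ell^2).
\]
The centroid is within $O(\ell|Q|)$ of the midpoint. The square of the bracket therefore integrates over $Q$ to $(1+O(\ell))|Q|^3/12$. The contribution of $[0,x_M)$ to \eqref{eq:loss} is thus
\[
\frac{1+O(\ell)}{24}\sum_Q\Big(\int_Q\omega^{1/3}\Big)^3+O(\ell^3)\le\frac{(1+O(\ell))\Gamma}{M'^2}+o(M^{-2}),
\]
because the extra cuts can only decrease the sum of cubes.

For $y\ge x_M$, the ratio $\Phi_s^P/\Phi_s$ equals $1-t_s(y)+O(\ell^2)$, where $t_s(y)=1-\Phi_s(x_M)/\Phi_s(y)\in[0,1]$. Hence $\psi(\Phi_s^P/\Phi_s)\le2t_s+O(\ell^4)$. By Fubini's theorem, $\int_{x_M}^\infty f_st_s=\bar F(x_M)$. This range contributes only $O(M^{-3})$.
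\end{proof}

We can now state the main coding theorem for this channel.

\begin{theorem}\label{thm:main}
For every fading AEN channel and every $E_X>0$, the following hold.
\begin{enumerate}
\item Every rate $R<C$ is achieved by multilevel polar coding with complexity $O(NB)$. For some $\gamma>0$ and all sufficiently large $B$, the error probability is at most $e^{-\gamma B}$, for every $N\ge1$.
\item Fix $\zeta\in(0,1)$ and let $\epsilon>0$ be sufficiently small. The rate $C-\epsilon$ is achieved in this way with $L$ levels if $4^L\ge(1+\zeta)\Gamma/\epsilon$. If $4^L\le(1-\zeta)\Gamma/\epsilon$, no codes with $2^L$ input values achieve it.
\item Theorem~\ref{thm:exponent} holds for this channel, with $C(q')$ the capacity under state law $q'$ and $C_{\min}=\ln(1+E_X/\max_sE_{Z_s})$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Theorem~\ref{thm:points} gives a finitely supported $P$ with mean below $E_X$ and $I(P)>R$. Apply Lemma~\ref{lem:inner} and Theorem~\ref{thm:outage} with $0<\delta<I(P)-R$. For $N\ge N_0$, Hoeffding's inequality for $\sum_bI_{s_b}(P)$ gives the claim.

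For $N<N_0$, regard the state as part of the output, as in \cite{LL,Zheng}. Each of the $N$ positions within a block then sees $B$ uses of one memoryless channel with mutual information $I(P)$. Apply Theorem~\ref{thm:outage} to each position, with one state and one block of length $B$, and take a union bound over the positions.

2) For the first claim, take $M=2^L$ in part 1. For the second, Fano's inequality bounds the achievable rates with $M$ input values by $C_M$. Since $C_M$ is non-decreasing, it suffices to apply Theorem~\ref{thm:points} with $M=\lfloor\sqrt{(1-\zeta)\Gamma/\epsilon}\rfloor$.

3) The function $C(q')$ is a supremum of linear functions with bounded coefficients, so it is convex and continuous. The converse in Theorem~\ref{thm:exponent} therefore applies unchanged.

For achievability we need one input law that satisfies \eqref{eq:ball}. Let $\mathcal P$ be the convex set of finitely supported laws with mean below $E_X$. Let $\mathcal I$ consist of all $y\in\mathbb R^S$ for which some $P\in\mathcal P$ has $y_s\le I_s(P)$ for every $s$. This set is convex, because each $I_s$ is concave.

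By Theorem~\ref{thm:points}, applied after deleting states of probability zero, $\sup_{y\in\mathcal I}\ip{q'}y=C(q')$. The minimax theorem for a bilinear form on two convex sets, one of them compact \cite{Sion}, gives
\[
\sup_{y\in\mathcal I}\,\min_{q'\in\mathcal K}\ip{q'}y=\min_{q'\in\mathcal K}C(q')>R .
\]
So some $P\in\mathcal P$ satisfies \eqref{eq:ball}. With Lemma~\ref{lem:inner}, the rest of the proof of Theorem~\ref{thm:exponent} applies.
\end{proof}

\subsection{Comparison with the Upper Bound}

The target rate in \cite{SKV} is
\[
C_{\rm ub}=\sum_sq_s\ln(1+E_X/E_{Z_s}).
\]
Equality in $C\le C_{\rm ub}$ would require one input to be optimal in every state. The optimal input for state $s$ has an atom of mass $E_{Z_s}/(E_X+E_{Z_s})$ at zero. Hence the inequality is strict at every SNR unless all noise means are equal.

To find the size of the gap, define
\begin{equation}\label{eq:kappa}
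\kappa=\inf_\mu\sum_sq_s\int_0^\infty\psi\big(f_s^\mu(y)\big)\,dy,
\end{equation}
where $\mu$ ranges over the non-negative locally finite measures on $[0,\infty)$.

\begin{theorem}\label{thm:gap}
As $E_X\to\infty$, we have $C_{\rm ub}-C=(\kappa+o(1))/E_X$. If the noise means are not all equal, then
\[
0<\kappa\le\tfrac12\big(\bar E_Z-1/\bar\lambda\big).
\]
\end{theorem}

\begin{proof}
The measure $\mu=\delta_0/\bar\lambda+dx$ has $f_s^\mu(y)=1+(\lambda_s/\bar\lambda-1)e^{-\lambda_sy}$. The upper bound on $\kappa$ follows from $\psi(1+t)\le t^2$.

For any $\mu$, put $z=\int e^{-x}\mu(dx)$. Jensen's inequality gives
\[
\int\psi(f_s^\mu)\,dy\ge\int e^{-y}\psi(f_s^\mu)\,dy\ge\psi\Big(\frac{z\lambda_s}{1+\lambda_s}\Big).
\]
If the $\lambda_s$ are not all equal, the average of the right side over $s$ has a positive minimum in $z$. Thus $\kappa>0$.

Now let $e_\theta(y)=\theta e^{-\theta y}$ for $y\ge0$. Writing $I_s(P)$ as a difference of differential entropies gives
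\[
I(P)-\theta\E_PX=\sum_sq_s\ln\lambda_s-\ln\theta-1+\theta\bar E_Z-\sum_sq_sD(f_s^P\|e_\theta).
\]
By \eqref{eq:identity}, the last sum is minimized by $P_\alpha$ with $\alpha=\theta/\bar\lambda$. Call its minimum $\theta\kappa_\theta$. Theorem~\ref{thm:capacity} becomes
\begin{equation}\label{eq:dual}
C=\sum_sq_s\ln\lambda_s+\min_{0<\theta<\bar\lambda}\big\{\theta(E_X+\bar E_Z-\kappa_\theta)-\ln\theta-1\big\}.
\end{equation}
We show that $\kappa_\theta\to\kappa$ as $\theta\to0$.

Every sequence $\theta\to0$ has a subsequence on which the admissible solutions converge locally uniformly. The measures $P_\alpha/\theta$ all have the atom $\delta_0/\bar\lambda$, and by \eqref{eq:input} their densities then converge locally uniformly. If $\mu$ is the limit, then $f_s/\theta\to f_s^\mu$ pointwise. Fatou's lemma, applied to
\[
\kappa_\theta=\sum_sq_s\int_0^\infty e^{-\theta y}\psi\big(e^{\theta y}f_s(y)/\theta\big)\,dy,
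\]
gives $\liminf\kappa_\theta\ge\kappa$.

Conversely, take $\mu$ for which the sum in \eqref{eq:kappa} is finite. Then $\mu\ne0$. Since $t\le\psi(t)+e-1$, the Laplace transforms of $f_s^\mu$ and $\mu$ are finite at all positive arguments. So $P(dx)\propto e^{-\theta x}\mu(dx)$ defines a law with finite mean. For $\theta<\lambda_s$, its output density is proportional to $e_\theta\tilde f_s$, where $\tilde f_s=\mu*e_{\lambda_s-\theta}$. Comparing Laplace transforms shows that
\[
e_{\lambda_s-\theta}=(1-\theta/\lambda_s)\,e_{\lambda_s}+(\theta/\lambda_s)\,e_{\lambda_s}*e_{\lambda_s-\theta}.
\]
Thus $\tilde f_s(y)=\E f_s^\mu(y-\xi)$ for a random shift $\xi\ge0$ of mean $O(\theta)$, where $f_s^\mu$ vanishes on the negative axis. By Jensen's inequality and $\psi(0)=1$,
\[
\int_0^\infty\psi(\tilde f_s)\le\int_0^\infty\psi(f_s^\mu)+O(\theta).
\]
With $t=\int e_\theta\tilde f_s$ and $D_s=D(f_s^P\|e_\theta)$, we also have
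\[
1-e^{-D_s}\le tD_s+\psi(t)=\int_0^\infty e_\theta\,\psi(\tilde f_s)\le\theta\int_0^\infty\psi(\tilde f_s),
\]
where the first step minimizes over $t$. Hence $D_s\le\theta(\int\psi(f_s^\mu)+o(1))$, and $\limsup\kappa_\theta\le\kappa$.

Finally, let $E_X\to\infty$. By \eqref{eq:mean}, the optimal $\theta$ in \eqref{eq:dual} tends to zero. Bound the minimum from below using $\theta y-\ln\theta-1\ge\ln y$, and from above by taking $\theta=1/E_X$. Both bounds give
\[
C=\sum_sq_s\ln(\lambda_sE_X)+\frac{\bar E_Z-\kappa+o(1)}{E_X}.
\]
The expansion of $C_{\rm ub}$ is the same with $\kappa$ omitted.
\end{proof}

The numerical example in \cite{SKV} has $E_{Z_1}=0.5$, $E_{Z_2}=3$ and $q_1=0.8$, so $\bar E_Z=1$ and $1/\bar\lambda=0.6$. The rate guaranteed there is $C_{\rm ub}-15/E_X$, for $E_X>3$. Theorem~\ref{thm:main} reaches $C$ for every $E_X$, and Theorem~\ref{thm:gap} gives $C\ge C_{\rm ub}-(0.2+o(1))/E_X$.

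\section{Conclusion}

We have determined the capacity and the optimal input of the fading AEN channel at every SNR. Multilevel polar codes achieve this capacity for every block length, with asymptotically the fewest possible levels. For both the binary and the exponential channel, the same scheme attains the optimal error exponent as the block length and the number of blocks grow.

Three limitations remain. For two or more distinct noise means, the capacity formula involves the solution of \eqref{eq:ode}, for which we have no elementary expression. For fixed $N$, we prove exponential decay of the error probability but not the optimal exponent. That question already contains the problem of efficiently attaining the reliability function of a single BSC. Lastly, the dither and the shaping randomness are fixed by averaging, and we have not optimized how the constant in the complexity depends on the gap to capacity.

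\end{document}
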